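\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\renewcommand{\O}{\Omega}
\newcommand{\Ob}{\overline\Omega}
\newcommand{\Qb}{\overline Q}
\newcommand{\bu}{\mathbf u}
\newcommand{\bw}{\mathbf w}
\newcommand{\bg}{\mathbf g}
\newcommand{\bK}{\mathbf K}
\newcommand{\bD}{\mathbf D}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\ud}{\,\mathrm d}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\curl}{curl}

\title[Miscible displacement with degenerate dispersion]{On miscible displacement with gravity, measure data and degenerate dispersion}
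\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Peaceman model of miscible displacement has a weak solution, with or without molecular diffusion, when the permeability is only measurable, the viscosity is only continuous and the wells are arbitrary measures with integrable total rate. Gravity is included. Without molecular diffusion, we require that the density be affine, or that it be constant on no interval and the reservoir satisfy a topological condition such as simple connectedness. The proof rests on the fact that mechanical dispersion alone makes the Darcy velocity compact.
\end{abstract}

\maketitle

\section{Introduction}

A solvent pumped into an oil reservoir mixes with the resident fluid and drives it towards the production wells. For incompressible fluids this process is described by the Peaceman model. Its unknowns are the pressure $p$, the Darcy velocity $\bu$ and the concentration $c$ of solvent, defined on $Q=\O\times(0,T)$, where $\O\subset\RR^d$ is the reservoir. They satisfy
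\begin{gather}
\bu=-\frac{\bK(x)}{\mu(c)}\big(\nabla p-\rho(c)\bg\big),\qquad \dive\bu=q^I-q^P,\label{eq:darcy}\\
\Phi(x)\partial_tc-\dive\big(\bD(x,\bu)\nabla c-c\bu\big)+c\,q^P=\hat c\,q^I,\\
\bu\cdot\mathbf n=\bD(x,\bu)\nabla c\cdot\mathbf n=0\ \text{ on }\partial\O,\qquad \int_\O p\ud x=0,\qquad c(\cdot,0)=c_0.\label{eq:bc}
\end{gather}
Here $\Phi$ and $\bK$ are the porosity and permeability of the rock, $\mu$ and $\rho$ the viscosity and density of the mixture, and $\bg$ is gravity. Fluid of concentration $\hat c$ is injected at the rate $q^I$, and the mixture is extracted at the rate $q^P$. Peaceman's diffusion-dispersion tensor \cite{pe66} is
\begin{equation}\label{eq:peaceman}
\bD(x,\bu)=\Phi(x)\Big(d_m\mathbf I+d_t|\bu|\mathbf I+(d_l-d_t)\frac{\bu\otimes\bu}{|\bu|}\Big),\qquad d_l,d_t>0,\quad d_m\ge0.
\end{equation}

Two features of field-scale flow complicate the analysis. Wells are so thin that $q^I$ and $q^P$ are best taken to be measures, and then $\bu$ need not be square integrable. Also, the molecular diffusion $d_m$ is so small that it is often set to zero, and then nothing controls $\nabla c$ in the stagnant zone $\{\bu=0\}$.

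For $d_m>0$ and regular wells, existence is due to Feng \cite{fe95} and to Chen and Ewing \cite{ce99}. Fabrie and Gallou\"et \cite{fg00} treat measure wells when $\bD$ is bounded. Droniou and Talbot \cite{dt14} allow the tensor \eqref{eq:peaceman} with $d_m>0$ and wells $q^I=a\nu$, $q^P=b\nu$, where $\nu$ is a fixed measure and $a,b$ are bounded and continuous in space. The case $d_m=0$ was studied by Amirat and Ziani \cite{az04} for square integrable wells. The strongest result we know in this case is that of Droniou and Talbot \cite{dt18}. It admits wells $a\nu$, $b\nu$ in dimension $d\le3$, provided that
\begin{itemize}
\item there is no gravity;
\item $\bK$ is locally Lipschitz continuous outside a closed null set;
\item $\mu$ is of class $C^2$, with $\mu''>0$ and $(1/\mu)''>0$;
\item the support of $\nu$ is Lebesgue null, and $\nu\in(W^{1,\ell}(\O))'$ for all $\ell>2$.
\end{itemize}
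The proof there relies on local second-order estimates for the pressure, and $\nabla c$ is defined by means of approximating sequences.

In this paper we remove these restrictions and treat $d_m>0$ and $d_m=0$ together. The wells are arbitrary time-dependent measures on $\Ob$: they may move, lie on the boundary and have unbounded rates. The concentration gradient is the classical approximate gradient, so it is determined by $c$ alone. One condition remains, and only when $d_m=0$ and gravity acts through a non-affine density; see \eqref{hyp:extra}. It holds, for instance, for every strictly monotone or real-analytic density law in a simply connected reservoir. When it fails we obtain a slightly relaxed form of Darcy's law.

Section \ref{sec:assump} gives the hypotheses and results, and Section \ref{sec:reg} sets up a regularised problem. We pass to the limit in Section \ref{sec:main}, which contains the three new ingredients: a stability result for the elliptic equation under merely weak convergence of the concentration, a blow-up argument that identifies $\nabla c$, and a proof that density oscillations in the stagnant zone form complete horizontal layers. Compensated compactness was already used for this model in \cite{az04,dt18}; we apply it to a whole family of functions of $c$, following Tartar's method for conservation laws \cite{ta79}. Auxiliary lemmas are collected in Appendix \ref{sec:app}.

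\section{Assumptions and main result}\label{sec:assump}

We assume that
\begin{equation}\label{hyp:domain}
T>0,\quad d\ge2,\quad \O\subset\RR^d\text{ is open, bounded, connected and Lipschitz.}
\end{equation}
The porosity and the symmetric matrix $\bK$ are measurable, and for some $\phi_*,k_*>0$,
\begin{equation}
\phi_*\le\Phi\le\phi_*^{-1},\qquad k_*\mathbf I\le\bK\le k_*^{-1}\mathbf I\qquad\text{a.e. in }\O.
\end{equation}
The fluid data satisfy
\begin{equation}\label{hyp:fluid}
\rho\in C([0,1];\RR),\qquad\mu\in C([0,1];(0,\infty)),\qquad\bg\in\RR^d.
\end{equation}
The tensor $\bD$ is a Carath\'eodory function with values in the symmetric matrices, and there are $\alpha,\Lambda>0$ and $\kappa\in\{0,1\}$ such that, for a.e. $x$ and all $\zeta\in\RR^d$,
\begin{equation}\label{hyp:D}
\alpha(\kappa+|\zeta|)\mathbf I\le\bD(x,\zeta)\le\Lambda(\kappa+|\zeta|)\mathbf I.
\end{equation}
For \eqref{eq:peaceman}, $\kappa=1$ corresponds to $d_m>0$ and $\kappa=0$ to $d_m=0$. Next,
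\begin{equation}
c_0:\O\to[0,1]\quad\text{and}\quad\hat c:\Qb\to[0,1]\quad\text{are Borel functions.}
\end{equation}
The wells are the measures $q^I=q^I_t(\mathrm dx)\ud t$ and $q^P=q^P_t(\mathrm dx)\ud t$ on $\Qb$, where
\begin{equation}\label{hyp:wells}
\begin{gathered}
(q^I_t),(q^P_t)\text{ are Borel families of finite non-negative measures on }\Ob,\\
q^I_t(\Ob)=q^P_t(\Ob)=:m(t),\qquad m\in L^1(0,T).
\end{gathered}
\end{equation}
If $\bg\ne0$, the \emph{horizontal sections} of $\O$ are the sets $\O_z=\{x\in\O:\bg\cdot x=z\}$. Our last hypothesis is that one of the following holds:
\begin{equation}\label{hyp:extra}
\begin{array}{ll}
\text{(a)}&\kappa=1;\\
\text{(b)}&\bg=0,\text{ or }\rho\text{ is affine};\\
\text{(c)}&\bg\neq0,\ \rho\text{ is constant on no open interval, and either }\O\text{ is simply}\\
&\text{connected or all its horizontal sections are connected.}
\end{array}
\end{equation}

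We write $(\xi\wedge\zeta)_{ij}=\xi_i\zeta_j-\xi_j\zeta_i$ and $(\curl F)_{ij}=\partial_iF_j-\partial_jF_i$, and we omit the Lebesgue measure from most integrals. With each $h\in C^1([0,1])$ we associate
\[
H(s)=h(s)\rho(s)-\int_0^sh'\rho ,
\]
which is a primitive of $h\rho'$ when $\rho$ is smooth. Since $H(s)-H(s_0)=h(s)(\rho(s)-\rho(s_0))-\int_{s_0}^sh'(\rho-\rho(s_0))$, we have
\begin{equation}\label{eq:H}
|H(s)-H(s_0)|\le\big(\|h\|_{\infty}+\|h'\|_{L^1}\big)\,\omega(|s-s_0|),
\end{equation}
where $\omega$ is the modulus of continuity of $\rho$.

A function $v$ is \emph{approximately differentiable} at $x_0$, with approximate gradient $\xi$, if $y\mapsto\eps^{-1}(v(x_0+\eps y)-v(x_0))$ converges to $y\mapsto\xi\cdot y$ in measure on the unit ball as $\eps\to0$; see \cite[3.1.2]{fed69}. The vector $\xi$ is unique, and for Sobolev functions it agrees a.e. with the weak gradient.

\begin{definition}\label{def:sol}
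A weak solution of \eqref{eq:darcy}--\eqref{eq:bc} is a triple $(p,\bu,c)$ with the following properties.
\begin{enumerate}
\item[(i)] $c:\Qb\to[0,1]$ is a Borel function, $p\in L^1(0,T;W^{1,q}(\O))$ and $\bu\in L^1(0,T;L^q(\O)^d)$ for all $1\le q<\frac d{d-1}$, and $\int_\O p(\cdot,t)=0$ for a.e. $t$.
\item[(ii)] If $\kappa=1$, then $c\in L^2(0,T;H^1(\O))$. If $\kappa=0$, then for a.e. $t$ the function $c(\cdot,t)$ is approximately differentiable a.e. in $\{\bu(\cdot,t)\ne0\}$, and $\nabla c$ denotes its approximate gradient on this set and $0$ elsewhere. In both cases $(\kappa+|\bu|)|\nabla c|^2\in L^1(Q)$.
\item[(iii)] For all $\varphi\in C^1(\Qb)$ with $\varphi(\cdot,T)=0$,
\begin{multline*}
-\int_Q\Phi c\,\partial_t\varphi+\int_Q\big(\bD(x,\bu)\nabla c-c\bu\big)\cdot\nabla\varphi+\int_{\Qb}c\varphi\ud q^P\\
=\int_{\Qb}\hat c\varphi\ud q^I+\int_\O\Phi c_0\varphi(\cdot,0).
\end{multline*}
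\item[(iv)] $-\int_Q\bu\cdot\nabla\varphi=\int_{\Qb}\varphi\ud(q^I-q^P)$ for all $\varphi\in C^1(\Qb)$.
\item[(v)] $\bu=-\mu(c)^{-1}\bK(\nabla p-\rho(c)\bg)$ a.e. in $Q$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{th:main}
Assume \eqref{hyp:domain}--\eqref{hyp:extra}. Then \eqref{eq:darcy}--\eqref{eq:bc} has a weak solution such that, for all $1\le q<\frac d{d-1}$ and a.e. $t$,
\begin{equation}\label{eq:bound}
\|p(\cdot,t)\|_{W^{1,q}(\O)}+\|\bu(\cdot,t)\|_{L^q(\O)}\le C_q(1+m(t)).
\end{equation}
Moreover, with $\bw=\mu(c)\bK^{-1}\bu$, the following product rules hold for all $\varphi\in C^1(\Qb)$ and $h\in C^1([0,1])$:
\begin{gather}
-\int_Qc\bu\cdot\nabla\varphi=\int_Q\varphi\,\bu\cdot\nabla c+\int_{\Qb}c\varphi\ud(q^I-q^P),\label{eq:rule1}\\
\curl\big(h(c)\bw-H(c)\bg\big)=h'(c)\nabla c\wedge\bw\quad\text{in }\mathcal D'(Q).\label{eq:rule2}
\end{gather}
\end{theorem}

\begin{remark}
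If $m$ is bounded, then \eqref{eq:bound}, (ii) and H\"older's inequality give $\bD(\cdot,\bu)\nabla c\in L^2(0,T;L^{q}(\O)^d)$ for $q<\frac{2d}{2d-1}$. By (iii), $\Phi\partial_tc\in L^2(0,T;(W^{1,s}(\O))')$ for $s>2d$. In view of Remark \ref{rem:dt18} below, Theorem \ref{th:main} therefore contains the main theorems of \cite{dt14} and \cite{dt18} for $d\ge2$.
\end{remark}

\begin{remark}
Identity \eqref{eq:rule1} characterises the values of $c$ on the wells, $|q^I-q^P|$-a.e., as a trace. The product rules also exclude jumps that an approximate gradient would not detect. For example, let $\bg=0$ and let $\bu,\bw$ be Lipschitz and non-zero on an open set. There the difference $S$ between the distributional gradient of $c$ and $\nabla c$ satisfies $S\cdot\bu=0$ and $S\wedge\bw=0$. Hence $S=0$, because $\bu\cdot\bw>0$ and
\begin{equation}\label{eq:algebra}
(\bu\cdot\bw)S=(S\wedge\bw)\bu+(S\cdot\bu)\bw.
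\end{equation}
\end{remark}

We do not know whether \eqref{hyp:extra} can be dropped. Without it we prove that Darcy's law can fail only on components of horizontal sections that are entirely at rest.

\begin{theorem}\label{th:relaxed}
Assume \eqref{hyp:domain}--\eqref{hyp:wells} and $\bg\ne0$. There exist $r\in L^\infty(Q)$ and $(p,\bu,c)$ satisfying \emph{(i)--(iv)}, \eqref{eq:bound}, \eqref{eq:rule1} and
\begin{equation}\label{eq:relaxed}
\bu=-\mu(c)^{-1}\bK(\nabla p-r\bg)\quad\text{a.e. in }Q.
\end{equation}
The pair $(c,r)$ lies a.e. in the convex hull of the graph of $\rho$. For a.e. $(z,t)$, on each connected component of $\O_z$, either $r=\rho(c)$ a.e. or $\bu=0$ a.e.
\end{theorem}

From now on we assume \eqref{hyp:domain}--\eqref{hyp:wells}. Hypothesis \eqref{hyp:extra} is used only in Section \ref{sec:concl}.

\section{The regularised problem}\label{sec:reg}

\subsection{Approximating the wells and the diffusion-dispersion tensor}

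Fix a smooth, even function $\eta\ge0$ supported in the unit ball, with $\eta(0)>0$. For $x,y\in\Ob$, a measure $\nu$ on $\Ob$ and $v\in L^1(\O)$, set
\begin{gather*}
\eta_n(x,y)=\frac{\eta(n(x-y))}{\int_\O\eta(n(x'-y))\ud x'},\\
R_n\nu(x)=\int_{\Ob}\eta_n(x,y)\ud\nu(y),\qquad R_n^*v(y)=\int_\O\eta_n(x,y)v(x)\ud x.
\end{gather*}
The operator $R_n$ maps into $C(\Ob)$ and preserves positivity and mass. If $\varphi\in C(\Ob)$, then $R_n^*(v\varphi)-\varphi R_n^*v\to0$ uniformly on $\Ob$ and uniformly over $|v|\le1$. Define
\begin{gather*}
a_n=\one_{\{m\le n\}}R_nq^I_t+\tfrac1n,\qquad b_n=\one_{\{m\le n\}}R_nq^P_t+\tfrac1n,\\
\hat c_n=\one_{\{m\le n\}}R_n(\hat c\,q^I_t)/a_n,\qquad f_n=a_n-b_n.
\end{gather*}
These functions belong to $L^\infty(0,T;C(\Ob))$, and $0\le\hat c_n\le1$. For each $t$,
\begin{equation}\label{eq:fn}
\int_\O f_n=0,\quad\|f_n\|_{L^1(\O)}\le2m(t),\quad f_n(\cdot,t)\to q^I_t-q^P_t\text{ weak-$*$ in }C(\Ob)'.
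\end{equation}
For a level $k_n\ge1$ to be chosen, let
\[
\bD_n(x,\zeta)=\bD\big(x,\min(1,k_n/|\zeta|)\zeta\big)+\tfrac1n\mathbf I.
\]
This tensor is bounded and uniformly elliptic. For such tensors and such wells, the following is due to Fabrie and Gallou\"et \cite{fg00}; see \cite[Section 3.1]{dt14} for this formulation and for variable porosity.

\begin{proposition}
There exist $p_n\in L^\infty(0,T;H^1(\O))$ with zero spatial mean, and $c_n\in L^2(0,T;H^1(\O))\cap C([0,T];L^2(\O))$ with $0\le c_n\le1$, $c_n(\cdot,0)=c_0$ and $\Phi\partial_tc_n\in L^2(0,T;(H^1(\O))')$, such that the following holds. If
\begin{equation}\label{eq:wn}
\bw_n=\rho(c_n)\bg-\nabla p_n,\qquad\bu_n=\mu(c_n)^{-1}\bK\bw_n,
\end{equation}
then for a.e. $t$ and all $v\in H^1(\O)$,
\begin{gather}
-\int_\O\bu_n\cdot\nabla v=\int_\O f_nv,\label{eq:elln}\\
\av{\Phi\partial_tc_n,v}+\int_\O\big(\bD_n(x,\bu_n)\nabla c_n-c_n\bu_n\big)\cdot\nabla v+\int_\O b_nc_nv=\int_\O a_n\hat c_nv.\label{eq:paran}
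\end{gather}
\end{proposition}

Taking $v=p_n$ in \eqref{eq:elln} gives $\|\bu_n(\cdot,t)\|_{L^2(\O)}\le M_n$, with $M_n$ independent of $k_n$. We choose $k_n=n(1+M_n^2)$ and set
\[
\lambda_n=\kappa+\tfrac1n+\min(|\bu_n|,k_n).
\]
Below, $C$ denotes constants independent of $n$, and $\bD_n$ stands for $\bD_n(x,\bu_n)$. We have
\begin{equation}\label{eq:lambda}
C^{-1}\lambda_n\mathbf I\le\bD_n\le C\lambda_n\mathbf I,\qquad\frac{|\bu_n|^2}{\lambda_n}\le|\bu_n|+\frac{|\bu_n|^2}{k_n},\qquad\int_Q\frac{|\bu_n|^2}{k_n}\le\frac Tn.
\end{equation}

\subsection{Estimates}

\begin{proposition}\label{prop:est}
For $1<q<\frac d{d-1}$ and a.e. $t$,
\begin{equation}\label{eq:estell}
\|p_n\|_{W^{1,q}(\O)}+\|\bu_n\|_{L^q(\O)}\le C_q\big(1+\|f_n\|_{L^1(\O)}\big).
\end{equation}
Furthermore,
\begin{equation}\label{eq:energy}
\int_Q\Big(\lambda_n|\nabla c_n|^2+|\bu_n||\nabla c_n|+|\bD_n\nabla c_n|\Big)\le C.
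\end{equation}
Finally, for $\beta\in C^2([0,1])$ and $\varphi\in C^1(\Ob)$, the functions $t\mapsto\int_\O\Phi\beta(c_n)\varphi$ are bounded in $W^{1,1}(0,T)$.
\end{proposition}

\begin{proof}
Let $L\in(W^{1,q}(\O))'$ vanish on constants, and let $v$ be given by Lemma \ref{lem:stam} with $A=\bK/\mu(c_n)$. By \eqref{eq:elln},
\[
L(p_n)=\int_\O f_nv+\int_\O\rho(c_n)A\bg\cdot\nabla v\le C\big(1+\|f_n\|_{L^1(\O)}\big)\|L\|,
\]
which proves \eqref{eq:estell}.

For $v\in H^1(\O)\cap L^\infty(\O)$, \eqref{eq:elln} gives $-\int_\O c_n\bu_n\cdot\nabla v=\int_\O v(f_nc_n+\bu_n\cdot\nabla c_n)$. Take $v=\beta'(c_n)\varphi$ in \eqref{eq:paran}. The usual chain rule in time yields
\begin{multline}\label{eq:renorm}
\frac{\mathrm d}{\mathrm dt}\int_\O\Phi\beta(c_n)\varphi+\int_\O\beta''(c_n)\varphi\,\bD_n\nabla c_n\cdot\nabla c_n\\
=-\int_\O\beta'(c_n)\Big(\bD_n\nabla c_n\cdot\nabla\varphi+\varphi\,\bu_n\cdot\nabla c_n+\varphi a_n(c_n-\hat c_n)\Big).
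\end{multline}
Let $\beta(s)=s^2/2$ and $\varphi=1$. Since $\int_\O c_n\bu_n\cdot\nabla c_n=-\frac12\int_\O f_nc_n^2$, the right-hand side equals
\[
\int_\O a_n\big(\hat c_nc_n-\tfrac12c_n^2\big)-\tfrac12\int_\O b_nc_n^2\le\tfrac12\big(m(t)+|\O|\big).
\]
This bounds the first term of \eqref{eq:energy}. The other two are bounded by the Cauchy--Schwarz inequality, \eqref{eq:lambda} and \eqref{eq:estell}. The last assertion now follows from \eqref{eq:renorm}.
\end{proof}

\section{Existence of a solution with degenerate dispersion and singular wells}\label{sec:main}

\subsection{Stability result for the elliptic equation}

Weak convergence of the coefficients of an elliptic equation normally leads to homogenisation. The next result shows that a bound on $|\bu_n||\nabla c_n|$ prevents this. Time plays no role here.

\begin{proposition}\label{prop:stab}
Let $c_n,p_n\in H^1(\O)$ and $f_n\in L^2(\O)$ satisfy $0\le c_n\le1$, $\int_\O p_n=0$, \eqref{eq:wn} and \eqref{eq:elln}. Assume that
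\begin{enumerate}
\item $\sup_n\int_\O|\bu_n||\nabla c_n|<\infty$;
\item $c_n\to c$ and $\rho(c_n)\to r$ weak-$*$ in $L^\infty(\O)$;
\item $f_n\to f$ weak-$*$ in $C(\Ob)'$.
\end{enumerate}
Then the whole sequences $(p_n)$ and $(\bu_n)$ converge strongly in $L^1(\O)$, and $(c_n-c)\bu_n\to0$ in $L^1(\O)$.
\end{proposition}

\begin{proof}
The sequence $(f_n)$ is bounded in $L^1(\O)$, and \eqref{eq:estell} holds. Fix $1<q<\frac d{d-1}$. From any subsequence we can extract another along which $p_n\to p$ weakly in $W^{1,q}(\O)$, strongly in $L^1(\O)$ and a.e., and $(c_n,\bw_n)$ generates a Young measure on $[0,1]\times\RR^d$. We denote its variables by $(s,\xi)$, the average with respect to it at a point $x$ by $\av\cdot$, and its first marginal by $\sigma$. Thus $\av s=c$ and $\av\xi=\bw:=r\bg-\nabla p$.

\emph{Step 1: truncation.} As in \cite{bg89}, we test \eqref{eq:elln} with $p_n$ truncated at the levels $\pm k$. This gives
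\begin{equation}\label{eq:trunc}
\int_{\{|p_n|<k\}}\big(|\nabla p_n|^2+|\bw_n|^2+|\bu_n|^2\big)\le Ck\qquad(k\ge1).
\end{equation}
Let $\theta_k=\theta(\cdot/k)$, where $\theta\in C^1_c((-1,1))$, $0\le\theta\le1$ and $\theta=1$ on $[-\frac12,\frac12]$. For $v\in H^1(\O)\cap L^\infty(\O)$, the test function $\theta_k(p_n)v$ gives
\begin{equation}\label{eq:cut}
-\int_\O\theta_k(p_n)\bu_n\cdot\nabla v=\int_\O f_{n,k}v,\qquad f_{n,k}=\theta_k(p_n)f_n+\theta_k'(p_n)\bu_n\cdot\nabla p_n.
\end{equation}
By \eqref{eq:trunc}, $\|f_{n,k}\|_{L^1(\O)}$ is bounded independently of $n$ and $k$.

\emph{Step 2: div-curl relations.} Let $\beta,h\in C^1([0,1])$. We have $\curl(\phi\nabla\psi)=\nabla\phi\wedge\nabla\psi$ for $\phi,\psi\in H^1(\O)$, and
\[
h(c_n)\bw_n-H(c_n)\bg=-h(c_n)\nabla p_n+\Big(\int_0^{c_n}h'\rho\Big)\nabla(\bg\cdot x).
\]
Therefore
\begin{equation}\label{eq:curln}
\curl\big(h(c_n)\bw_n-H(c_n)\bg\big)=h'(c_n)\nabla c_n\wedge\bw_n.
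\end{equation}
For fixed $k$, the fields
\[
U_n=\theta_k(p_n)\beta(c_n)\bu_n,\qquad W_n=\theta_k(p_n)\big(h(c_n)\bw_n-H(c_n)\bg\big)
\]
are bounded in $L^2(\O)$. By \eqref{eq:trunc} and assumption (1),
\begin{align*}
\dive U_n&=\beta(c_n)f_{n,k}+\theta_k(p_n)\beta'(c_n)\bu_n\cdot\nabla c_n,\\
\curl W_n&=\theta_k'(p_n)\nabla p_n\wedge\big(h(c_n)\bw_n-H(c_n)\bg\big)+\theta_k(p_n)h'(c_n)\nabla c_n\wedge\bw_n
\end{align*}
are bounded in $L^1(\O)$. Apply Lemma \ref{lem:dc}, restrict to $\{|p|<k/2\}$, and let $k$ run through the positive integers. For a.e. $x$ we find that $\av{|\xi|^2}<\infty$ and
\[
\av{\beta\mu^{-1}\bK\xi\cdot(h\xi-H\bg)}=\av{\beta\mu^{-1}\bK\xi}\cdot\av{h\xi-H\bg},
\]
where $\beta,\mu,h,H$ are evaluated at $s$. By density, this holds outside a single null set for all $h\in C^1([0,1])$ and all continuous $\beta$. The choice $\beta=\mu h$ gives
\begin{equation}\label{eq:tartar}
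\av{h^2\bK\xi\cdot\xi}-\bK\av{h\xi}\cdot\av{h\xi}=\big\langle(H-\av H)\,h\,\bK\xi\cdot\bg\big\rangle.
\end{equation}

\emph{Step 3: reduction of the Young measure.} Fix such a point $x$. If $\sigma$ is a Dirac mass, then \eqref{eq:tartar} with $h=1$ shows that $\xi=\av\xi$ almost surely.

Suppose that $\sigma$ is not a Dirac mass. Partition $[0,1]$ into intervals $I$ of length $\delta$. Each $\one_I$ is a pointwise limit of functions $h\in C^1([0,1])$ with $0\le h\le1$ and $\|h'\|_{L^1}\le2$, supported in an interval of length at most $2\delta$. For these $h$, the function $H$ is constant on each side of that interval, so its oscillation is at most $3\omega(2\delta)$ by \eqref{eq:H}. Thus \eqref{eq:tartar} gives
\[
\av{\one_I\bK\xi\cdot\xi}-\bK\av{\one_I\xi}\cdot\av{\one_I\xi}\le C\omega(2\delta)\av{\one_I|\xi|}.
\]
By the Cauchy--Schwarz inequality, $\bK\av{\one_I\xi}\cdot\av{\one_I\xi}\le\sigma(I)\av{\one_I\bK\xi\cdot\xi}$. Summing over $I$,
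\[
\big(1-\max_I\sigma(I)\big)\av{\bK\xi\cdot\xi}\le C\omega(2\delta)\av{|\xi|}.
\]
The support of $\sigma$ contains two points, so $\max_I\sigma(I)$ stays away from $1$ as $\delta\to0$. Hence $\xi=0$ almost surely.

In both cases $\xi=\bw(x)$ almost surely, and $\sigma=\delta_{c(x)}$ whenever $\bw(x)\ne0$. So $\bw_n\to\bw$ in measure on $\O$, and $c_n\to c$ in measure on $\{\bw\ne0\}$. With the bound in $L^q$, this yields
\[
\bu_n\to\bu:=A\bw,\qquad(c_n-c)\bu_n\to0\qquad\text{in }L^1(\O),\quad\text{where }A=\bK/\mu(c).
\]

\emph{Step 4: uniqueness of the limit.} As in \cite{dt14}, we show that $p$ is Stampacchia's duality solution; the cut-off argument comes from the theory of renormalised solutions \cite{dmop}. The field $\theta_k(p)\bu$ is the weak limit of $\theta_k(p_n)\bu_n$ in $L^2(\O)$. Put $L_k(v)=-\int_\O\theta_k(p)\bu\cdot\nabla v$. By \eqref{eq:cut}, $|L_k(v)|\le C\|v\|_\infty$ on $H^1(\O)\cap L^\infty(\O)$, with $C$ independent of $k$. If $v\in C^1(\Ob)$, then $L_k(v)\to-\int_\O\bu\cdot\nabla v=\int_{\Ob}v\ud f$. By uniform approximation, $L_k(v)\to\int_{\Ob}v\ud f$ for all $v\in H^1(\O)\cap C(\Ob)$.

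Let $\psi\in L^\infty(\O)$ have zero mean, and let $v$ be given by Lemma \ref{lem:stam} for the matrix $A$ and $L(\phi)=\int_\O\psi\phi$. Set $\Theta_k(y)=\int_0^y\theta_k$. By \eqref{eq:trunc}, $\Theta_k(p)\in H^1(\O)$, so
\[
L_k(v)=\int_\O\psi\,\Theta_k(p)-\int_\O\theta_k(p)\,rA\bg\cdot\nabla v.
\]
Letting $k\to\infty$ gives $\int_\O\psi p=\int_{\Ob}v\ud f+\int_\O rA\bg\cdot\nabla v$. Thus $p$ and $\bu$ are determined by $(c,r,f)$, and the whole sequences converge.
\end{proof}

\subsection{Passing to the limit}

We return to the solutions of Section \ref{sec:reg} and extract subsequences without relabelling.

\emph{The concentration.} By Proposition \ref{prop:est}, Helly's theorem and a diagonal argument, $\int_\O\Phi\beta(c_n(\cdot,t))\varphi$ converges for every $t$ and all $\beta,\varphi$ in countable dense sets. Hence $\beta(c_n(\cdot,t))$ converges weak-$*$ in $L^\infty(\O)$ for every $t$ and every continuous $\beta$. By dominated convergence, $(c_n)$ generates a Young measure $\sigma=\sigma_{x,t}$ on $Q$, and for a.e. $t$,
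\begin{equation}\label{eq:cweak}
c_n(\cdot,t)\to c(\cdot,t),\quad\rho(c_n(\cdot,t))\to r(\cdot,t)\quad\text{weak-$*$ in }L^\infty(\O),
\end{equation}
where $c=\int s\ud\sigma(s)$ and $r=\int\rho\ud\sigma$. If $\kappa=1$, then $(c_n)$ is bounded in $L^2(0,T;H^1(\O))$ and converges in $L^2(0,T;(H^1(\O))')$. It therefore converges in $L^2(Q)$, and $\sigma=\delta_c$ a.e.

\emph{The velocity.} Let $E_n(t)=\int_\O|\bu_n||\nabla c_n|$ and
\[
e_{n,l}(t)=\int_\O\big(|p_n-p_l|+|\bu_n-\bu_l|+|c_n-c||\bu_n|\big)\le C(1+m(t)).
\]
Fix $M>0$. For a.e. $t$, \eqref{eq:fn} and \eqref{eq:cweak} allow us to apply Proposition \ref{prop:stab} along the set $\{n:E_n(t)\le M\}$, if this set is infinite. Hence $\one_{\{E_n\le M\}}\one_{\{E_l\le M\}}e_{n,l}\to0$ as $n,l\to\infty$, a.e. and therefore in $L^1(0,T)$. By \eqref{eq:energy}, the set where $E_n>M$ or $E_l>M$ has measure at most $C/M$. Since $m$ is integrable and $M$ is arbitrary, $e_{n,l}\to0$ in $L^1(0,T)$. Thus, along a subsequence,
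\begin{equation}\label{eq:strong}
\begin{gathered}
p_n\to p,\quad\bu_n\to\bu,\quad\bw_n\to\bw=\mu(c)\bK^{-1}\bu\quad\text{in }L^1(Q)\text{ and a.e.},\\
c_n\to c\quad\text{and}\quad\sigma=\delta_c\quad\text{a.e. in }\{\bu\ne0\}.
\end{gathered}
\end{equation}
In the limit, \eqref{eq:wn} gives $\nabla p=r\bg-\bw$, which is \eqref{eq:relaxed}. From \eqref{eq:elln} and \eqref{eq:estell} we obtain (iv), \eqref{eq:bound} and the assertions on $p$ and $\bu$ in (i).

\emph{The diffusion-dispersion term.} We adapt the splitting used in \cite{dt14}. Let $\lambda=\kappa+|\bu|$, so that $\lambda_n\to\lambda$ a.e. and in $L^1(Q)$. By \eqref{eq:energy} we may assume that $\lambda_n^{1/2}\nabla c_n\to\Xi$ weakly in $L^2(Q)$. Set $G=\lambda^{-1/2}\Xi$ where $\lambda>0$ and $G=0$ elsewhere. Then $\lambda|G|^2\in L^1(Q)$. We claim that
\begin{equation}\label{eq:ws}
\begin{gathered}
\text{if }F_n\to F\text{ a.e. and }|F_n|\le C(\lambda_n+|\bu_n|),\\
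\text{then }F_n\nabla c_n\to FG\text{ weakly in }L^1(Q).
\end{gathered}
\end{equation}
Indeed, \eqref{eq:lambda} gives $|F_n|^2/\lambda_n\le C(\lambda_n+|\bu_n|+|\bu_n|^2/k_n)$. The right-hand side converges in $L^1(Q)$ and tends to $0$ a.e. in $\{\lambda=0\}$. By Vitali's theorem, $\lambda_n^{-1/2}F_n\to\one_{\{\lambda>0\}}\lambda^{-1/2}F$ strongly in $L^2(Q)$, and the claim follows.

In particular, $\bD_n\nabla c_n\to\bD(x,\bu)G$ weakly in $L^1(Q)$. If $\kappa=1$, the choice $F_n=1$ shows that $G=\nabla c$.

\begin{remark}\label{rem:dt18}
We may take $F_n=\one_{\{|\bu_n|>\delta\}}$ for any $\delta>0$ such that $\{|\bu|=\delta\}$ is null. So for $\kappa=0$, $G$ is a $\{|\bu|>0\}$-gradient of $c$ in the sense of \cite{dt18}.
\end{remark}

\emph{The wells.} Following an idea of \cite{fg00}, we choose the values of $c$ on a Lebesgue null set. We may assume that $R_n^*c_n$ converges weak-$*$ in $L^\infty(\Qb;\mathrm dx\ud t+q^I+q^P)$ to a Borel function with values in $[0,1]$. On compact subsets of $\O$, $R_n^*$ is an ordinary mollification for large $n$, so this function equals $c$ Lebesgue-a.e. We take it as our representative of $c$. For $\varphi\in C(\Qb)$,
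\[
\int_Qb_nc_n\varphi=\int_{\Qb}\one_{\{m\le n\}}R_n^*(c_n\varphi)\ud q^P+O(1/n)\to\int_{\Qb}c\varphi\ud q^P.
\]
In the same way, $\int_Qa_nc_n\varphi\to\int_{\Qb}c\varphi\ud q^I$ and $\int_Qa_n\hat c_n\varphi\to\int_{\Qb}\hat c\varphi\ud q^I$. We can now pass to the limit in \eqref{eq:paran}, and in \eqref{eq:elln} with $v=c_n\varphi$. This gives (iii) and \eqref{eq:rule1} with $G$ in place of $\nabla c$.

It remains to identify $G$ and $r$. For $s\in[0,1]$, set
\[
P_s=p-\rho(s)\,\bg\cdot x,\qquad N_s=\int_{(s,1]}\big(\rho-\rho(s)\big)\ud\sigma,\qquad X_s=N_s\bg-\one_{\{c>s\}}\bw.
\]
The function $(s,s')\mapsto\one_{\{s'>s\}}(\rho(s')-\rho(s))$ is continuous. Hence $N_s$ is continuous in $s$ and is the weak-$*$ limit of $\one_{\{c_n>s\}}(\rho(c_n)-\rho(s))$.

\begin{lemma}\label{lem:ident}
For a.e. $t$, the following hold in $\O$ for all $h\in C^1([0,1])$, $\varphi\in C^1_c(\O)$ and $\Gamma\in C^1_c(\RR^2)$:
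\begin{gather}
\Big|\int_\O\big(h(c)\bu\cdot\nabla\varphi+\varphi h'(c)\bu\cdot G\big)\Big|\le\|h\|_\infty\int_\O|\varphi|\ud(q^I_t+q^P_t),\label{eq:I1}\\
\curl\Big(h(c)\bw-\Big(\int H\ud\sigma\Big)\bg\Big)=h'(c)\,G\wedge\bw,\label{eq:I2}\\
\curl\int_0^1\Gamma(s,P_s)X_s\ud s=-\Gamma\big(c,p-\rho(c)\bg\cdot x\big)\,G\wedge\bw.\label{eq:I3}
\end{gather}
\end{lemma}

\begin{proof}
Let $P_{n,s}=p_n-\rho(s)\bg\cdot x$, so that $\nabla P_{n,s}=(\rho(c_n)-\rho(s))\bg-\bw_n$. The field $Y_n=\int_0^{c_n}\Gamma(s,P_{n,s})\nabla P_{n,s}\ud s$ has the form $\phi_1\nabla p_n-\phi_2\nabla(\bg\cdot x)$, where $\phi_1,\phi_2$ are $C^1$ functions of $(c_n,p_n,\bg\cdot x)$ with bounded derivatives. When we compute its curl, the terms containing $\partial_2\Gamma$ carry the factor $\nabla P_{n,s}\wedge\nabla P_{n,s}=0$. Hence
\[
\curl Y_n=-\Gamma\big(c_n,p_n-\rho(c_n)\bg\cdot x\big)\nabla c_n\wedge\bw_n.
\]
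We pass to the limit on $Q$ in this identity, in \eqref{eq:curln}, and in \eqref{eq:elln} with $v=h(c_n)\varphi$, where we use $|f_n|\le a_n+b_n$. By \eqref{eq:strong}, a bounded continuous function of $(x,p_n,c_n)$ multiplied by $\bu_n$ or $\bw_n$ converges a.e. and in $L^1(Q)$. The terms containing $\nabla c_n$ are therefore covered by \eqref{eq:ws}. The remaining terms converge by the definition of $\sigma$ and the a.e. convergence of $p_n$. This proves the three relations for a.e. $t$. By separability, the exceptional set of times can be chosen independent of $h$, $\varphi$ and $\Gamma$.
\end{proof}

In the next two subsections we fix a time $t$ and omit it from the notation. We require that Lemma \ref{lem:ident}, \eqref{eq:bound} and \eqref{eq:relaxed} hold at this time, that $|\bu||G|\in L^1(\O)$, and that $\sigma=\delta_c$ a.e. in $\{\bu\ne0\}$. Almost every $t$ qualifies.

\subsection{Identification of the concentration gradient}

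\begin{proposition}\label{prop:grad}
At a.e. point of $\{\bu\ne0\}$, $c$ is approximately differentiable with approximate gradient $G$.
\end{proposition}

\begin{proof}
Fix $1<q<\frac d{d-1}$. Almost every $x_0\in\{\bu\ne0\}$ is an $L^q$-Lebesgue point of $\bu$ and $\bw$, is a Lebesgue point of $c$, $\one_{\{\bu\ne0\}}$, $\bu\cdot G$ and $G\wedge\bw$, and satisfies $(q^I_t+q^P_t)(B(x_0,\eps))=O(\eps^d)$. Let $\bu_0,\bw_0,G_0$ be the values at such a point, and let $B$ be the unit ball.

Let $s_\eps$ be a median of $c$ on $B(x_0,\eps)$; then $s_\eps\to c(x_0)$. Define
\[
h_\eps(s)=\arctan\frac{s-s_\eps}\eps,\qquad v_\eps(y)=h_\eps\big(c(x_0+\eps y)\big)\quad(y\in B).
\]
Note that $\eps h_\eps'=\cos^2h_\eps$ and $\|h_\eps\|_\infty+\|h_\eps'\|_{L^1}\le\frac{3\pi}2$. By \eqref{eq:H}, the function $\int H_\eps\ud\sigma-H_\eps(c(x_0))$ is bounded uniformly in $\eps$, and on $\{\bu\ne0\}$ its absolute value is at most $\frac{3\pi}2\omega(|c-c(x_0)|)$. Evaluated at $x_0+\eps y$, it therefore tends to $0$ in $L^q(B)$.

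Write \eqref{eq:I1} and \eqref{eq:I2} for $h_\eps$ in the variable $y$. The right-hand side of \eqref{eq:I1} becomes $O(\eps)\|\varphi\|_\infty$. Replacing $\bu,\bw,G$ by $\bu_0,\bw_0,G_0$ produces errors that tend to $0$ in $L^q(B)$ under the derivatives, and in $L^1(B)$ elsewhere. Since $q<\frac d{d-1}$, bounded measures embed continuously in $W^{-1,q}(B)$. Thus $S_\eps=\nabla v_\eps-\cos^2(v_\eps)G_0$ satisfies
\[
S_\eps\cdot\bu_0\to0,\qquad S_\eps\wedge\bw_0\to0\qquad\text{in }W^{-1,q}(B).
\]
As $\bu_0\cdot\bw_0>0$, \eqref{eq:algebra} shows that $S_\eps\to0$ in $W^{-1,q}(B)$.

Bounded sets of $L^\infty(B)$ are relatively compact in $W^{-1,q}(B)$, and Ne\v cas' inequality \cite{ne66} states that $\|v\|_{L^q(B)}\le C(\|v\|_{W^{-1,q}(B)}+\|\nabla v\|_{W^{-1,q}(B)})$. So every sequence $\eps\to0$ has a subsequence along which $v_\eps\to v$ in $L^q(B)$. The limit satisfies $\nabla v=\cos^2(v)G_0$ and has $0$ as a median. It is therefore of class $C^1$ and vanishes at some $y_0\in B$. Integrating along segments gives $v(y)=\arctan(G_0\cdot(y-y_0))$, and the median condition forces $G_0\cdot y_0=0$. Consequently,
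\[
\frac{c(x_0+\eps y)-s_\eps}\eps\to G_0\cdot y\quad\text{in measure on }B\text{ as }\eps\to0.
\]
Comparing the radii $\eps$ and $\eps/2$ shows that $s_\eps-s_{\eps/2}=o(\eps)$. Summing over dyadic radii gives $s_\eps-c(x_0)=o(\eps)$, which completes the proof.
\end{proof}

\subsection{Darcy's law in the stagnant zone}

Where $\bu=0$, the sequence $(c_n)$ may oscillate and $r$ may differ from $\rho(c)$. We now show that such oscillations are horizontally layered. Let $\bg\ne0$. After rotating the axes and absorbing $|\bg|$ into $\rho$, we may assume that $\bg=e_d$, and we write $x=(x',z)$. A function is called \emph{stratified} if, on each box $B'\times I\subset\O$, it agrees a.e. with a function of $z$.

Let $|a|_\ZZ$ denote the distance from $a\in\RR$ to the integers. We measure the oscillations by the bounded function
\[
V=\int_{\{s\in(0,1):\,\rho(s)\ne r\}}\Big|\frac{N_s}{r-\rho(s)}\Big|_\ZZ\,|r-\rho(s)|\ud s.
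\]
If $\sigma$ is a Dirac mass, then $N_s=\one_{\{c>s\}}(r-\rho(s))$. It follows that
\begin{equation}\label{eq:active}
V=0\quad\text{and}\quad X_s=\one_{\{c>s\}}\nabla P_s\ \text{ for all }s,\qquad\text{a.e. in }\{\bw\ne0\}.
\end{equation}

\begin{proposition}\label{prop:strat}
\begin{enumerate}
\item The function $V$ is stratified.
\item Where $V=0$, $\rho$ is constant on the convex hull of the support of $\sigma$. In particular, $r=\rho(c)$ there.
\item If $\rho$ is constant on no open interval, then $\int\beta\ud\sigma-\beta(c)$ is stratified for every $\beta\in C([0,1])$.
\end{enumerate}
\end{proposition}

The proof of (1) splits \eqref{eq:I3} according to the levels of $P_s$. Splitting a planar equation along level sets is an idea from the theory of the continuity equation \cite{abc14,bg16}. The additional point here is that the moving fluid contributes only integers on each level.

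\begin{proof}
(1) Work in a box contained in $\O$. Let $y$ be one of the horizontal coordinates, and freeze the others at generic values. Choose a countable set of functions $\Gamma\in C^1_c(\RR^2)$ that is dense for the uniform norm. By mollification and Fubini's theorem, there are sets of full measure of values of $y$ and of $z$ such that the following holds for every rectangle $R=(y_1,y_2)\times I$ whose sides lie at these values.
\begin{itemize}
\item On each side, $\bw$ is integrable, $p$ is absolutely continuous with derivative the tangential component of $r\bg-\bw$, and \eqref{eq:active} holds a.e.
\item Stokes' formula applies to \eqref{eq:I3} on $R$ for each chosen $\Gamma$.
\end{itemize}
Let $\mathbf t$ be the positively oriented unit tangent to $\partial R$. Let $\tau_s$ be the image under $P_s$ of the measure $(X_s\cdot\mathbf t)\ud\mathcal H^1$ on $\partial R$. Stokes' formula gives
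\[
\Big|\int_0^1\!\!\int_\RR\Gamma(s,\ell)\ud\tau_s(\ell)\ud s\Big|\le\|\Gamma\|_\infty\int_R|G||\bw|,
\]
and therefore
\begin{equation}\label{eq:tv}
\int_0^1|\tau_s|(\RR)\ud s\le\int_R|G||\bw|.
\end{equation}

By Lemma \ref{lem:area}, the absolutely continuous part of $\tau_s$ has the density
\[
\ell\mapsto\sum_{\partial R\cap\{P_s=\ell\}}\frac{X_s\cdot\mathbf t}{|\nabla P_s\cdot\mathbf t|}.
\]
For a.e. $\ell$ this sum is finite and its denominators are non-zero. By \eqref{eq:active}, each point where $\bw\ne0$ contributes $0$ or $\pm1$. Where $\bw=0$ we have $X_s=N_se_d$ and $\nabla P_s=(r-\rho(s))e_d$, so such points occur only on the vertical sides. Modulo $\ZZ$, the density is thus $J(y_2,I)-J(y_1,I)$, where
\[
J(y,I)(s,\ell)=\sum_{z\in I:\ P_s(y,z)=\ell,\ \bw(y,z)=0}\frac{N_s}{|r-\rho(s)|}(y,z).
\]
Since $|\cdot|_\ZZ$ is even, subadditive, $1$-periodic and at most $|\cdot|$, \eqref{eq:tv} implies
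\begin{equation}\label{eq:mod1}
\int_0^1\!\!\int_\RR\Big|\,|J(y_2,I)|_\ZZ-|J(y_1,I)|_\ZZ\Big|\ud\ell\ud s\le\int_{y_1}^{y_2}\!\!\int_I|G||\bw|.
\end{equation}

Now partition $I$ into admissible intervals $I_j$ and let the mesh tend to $0$. For $y\in\{y_1,y_2\}$ and a.e. $(s,\ell)$, the finitely many points in the sum $J(y,I)$ eventually lie in different intervals. Hence $\sum_j|J(y,I_j)|_\ZZ$ converges to the sum of $|N_s/(r-\rho(s))|_\ZZ$ over these points, and by subadditivity it never exceeds this limit. By the area formula and \eqref{eq:active}, the integral of the limit with respect to $(s,\ell)$ is $\int_IV(y,z)\ud z$. We sum \eqref{eq:mod1} over the $I_j$ and use dominated convergence to obtain
\[
\Big|\int_I\big(V(y_2,z)-V(y_1,z)\big)\ud z\Big|\le\int_{y_1}^{y_2}\!\!\int_I|G||\bw|.
\]
Shrinking $I$ shows that, for a.e. $z$, $V(\cdot,z)$ has an absolutely continuous representative with $|\partial_yV|\le|G||\bw|$. Thus $\partial_yV=0$ a.e. in $\{\bw=0\}$. Also $\partial_yV=0$ a.e. in the level set $\{V=0\}$, which contains $\{\bw\ne0\}$ up to a null set. So $\partial_yV=0$ for every horizontal coordinate $y$, which proves (1).

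(2) Let $[s_-,s_+]$ be the convex hull of the support of $\sigma$ at a point where $V=0$. Suppose that the open set $\{s\in(s_-,s_+):\rho(s)\ne r\}$ is not empty, and let $O$ be one of its components. On $O$, the function $N_s/(r-\rho(s))$ is continuous and a.e. an integer, so it equals a fixed integer $j$. For $\tau=\sigma-j\delta_1$ and $s\in O$,
\[
\int_{(s,1]}\big(\rho-\rho(s)\big)\ud\tau=j\big(r-\rho(1)\big),\qquad\tau((s,1])=\sigma((s,1])-j\ne0,
\]
because $0<\sigma((s,1])<1$. By Lemma \ref{lem:flat} and continuity, $\rho$ is equal on $\overline O$ to a constant different from $r$. This forces $O=(s_-,s_+)$, which contradicts $r=\int\rho\ud\sigma$. Hence $\rho=r$ on $[s_-,s_+]$, and this interval contains $c$.

(3) On a box $B'\times I$, write $V=V(z)$ and $Z=\{z\in I:V(z)>0\}$. Outside $B'\times Z$, $\sigma$ is a.e. a Dirac mass by (2), so $\int\beta\ud\sigma-\beta(c)=0$. It suffices to show that $\sigma$ does not depend on $x'$ for a.e. $z\in Z$.

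By \eqref{eq:active}, $\bw=0$ a.e. in $B'\times Z$. Let $i<d$, $\varphi\in C^1_c(B')$ and $h\in C^1([0,1])$ with $h(0)=0$. Then $\int H\ud\sigma=\int_0^1h'(s)N_s\ud s$. By \eqref{eq:I2}, the function $\psi(z)=\int_{B'}\varphi h(c)\bw_i\ud x'$ belongs to $W^{1,1}(I)$, with
\[
\psi'=\int_{B'}\Big(\partial_i\varphi\int_0^1h'(s)N_s\ud s-\partial_i\varphi\,h(c)\bw_d-\varphi h'(c)(G\wedge\bw)_{id}\Big)\ud x'.
\]
Since $\psi=0$ a.e. in $Z$, we also have $\psi'=0$ a.e. in $Z$. The terms containing $\bw$ vanish there. Letting $\varphi$ and $h$ run through countable dense sets, we find that for a.e. $z\in Z$ the continuous function $s\mapsto N_s(x',z)$ is the same for a.e. $x'$. Let $\tau$ be the difference of the measures $\sigma$ at two such points. By Lemma \ref{lem:flat} and the hypothesis on $\rho$, $\tau((s,1])=0$ for all $s\in[0,1)$. As $\tau$ has total mass zero, $\tau=0$.
\end{proof}

\subsection{Conclusion}\label{sec:concl}

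\begin{proof}[Proof of Theorems \ref{th:main} and \ref{th:relaxed}]
We have $G=\nabla c$, by \eqref{eq:ws} if $\kappa=1$ and by Proposition \ref{prop:grad} if $\kappa=0$. So (i)--(iv), \eqref{eq:bound}, \eqref{eq:rule1} and \eqref{eq:relaxed} hold, whatever $\bg$ is. The pair $(c,r)$ is the $\sigma$-average of $(s,\rho(s))$, so it lies in the convex hull of the graph of $\rho$.

Let $\bg\ne0$ and cover $\O$ by countably many open boxes. Proposition \ref{prop:strat}(1) shows that, for a.e. $(z,t)$, $V$ is a.e. constant on each component of $\O_z$. If the constant is positive, then $\bu=0$ on that component by \eqref{eq:active}. Otherwise $r=\rho(c)$ there, by Proposition \ref{prop:strat}(2). This proves Theorem \ref{th:relaxed}.

Now assume \eqref{hyp:extra}. In cases (a) and (b) we have $r\bg=\rho(c)\bg$, so (v) holds. In case (c), $r-\rho(c)$ is stratified for a.e. $t$, so the bounded field $(r-\rho(c))\bg$ is curl-free. If $\O$ is simply connected, this field is a gradient. If the horizontal sections are connected, then $r-\rho(c)$ is a function of $z$ on all of $\O$, and the field is again a gradient. Write it as $\nabla\pi$ with $\int_\O\pi=0$. The function $\pi$ is bounded in $W^{1,\infty}(\O)$ uniformly in time, and it is measurable in time by Poincar\'e's inequality. Replacing $p$ by $p-\pi$ turns \eqref{eq:relaxed} into (v) and preserves the other properties.

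Finally, \eqref{eq:rule2} follows from \eqref{eq:I2} if $(\int H\ud\sigma-H(c))\bg$ is curl-free. This field vanishes when $\kappa=1$, when $\bg=0$ and when $\rho$ is constant. In the remaining cases $\rho$ is constant on no open interval, and Proposition \ref{prop:strat}(3) applies.
\end{proof}

\begin{remark}
If $\rho$ has a flat part, weak limits of solutions need not be solutions. Take $\kappa=0$, no wells, $\O=(0,1)^2$, $\bg=e_2$ and $\rho(s)=\min(s,\frac12)$. Let $\gamma$ be smooth and periodic, with range $[0,1]$ and mean less than $\frac12$. Then $c_n=\min(\gamma(nx_2),\frac{1+x_1}2)$ is a steady solution with $\bu_n=0$, because $\rho(c_n)$ depends only on $x_2$. Its weak limit $c<\frac12$ is a strictly increasing function of $x_1$, so $\rho(c)\bg$ is not a gradient. The initial data oscillate in this example, so it leaves open whether \eqref{hyp:extra} is needed for existence.
\end{remark}

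\appendix
\section{Auxiliary lemmas}\label{sec:app}

The first lemma is the regularity theorem behind Stampacchia's duality method \cite{stam65}. See \cite{dro00} and \cite[Section 4.1]{dt14} for Neumann conditions.

\begin{lemma}\label{lem:stam}
Let $A$ be a measurable, bounded, uniformly elliptic symmetric matrix field on $\O$. Let $1<q<\frac d{d-1}$, and let $L\in(W^{1,q}(\O))'$ vanish on constants. Let $v\in H^1(\O)$ be the function of zero mean such that $\int_\O A\nabla v\cdot\nabla\phi=L(\phi)$ for all $\phi\in H^1(\O)$. Then $v\in C(\Ob)$ and $\|v\|_{H^1(\O)}+\|v\|_\infty\le C\|L\|$, where $C$ depends only on $\O$, $q$ and the ellipticity bounds of $A$.
\end{lemma}

\begin{lemma}\label{lem:dc}
Let $(U_n)$ and $(W_n)$ be bounded in $L^2(\O)^d$, with $(\dive U_n)$ and $(\curl W_n)$ bounded in $L^1(\O)$. Suppose that $(U_n,W_n)$ generates a Young measure, with variables $(U,W)$ and average $\av\cdot$. Then a.e. in $\O$ this measure has finite second moments, and $\av{U\cdot W}=\av U\cdot\av W$.
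\end{lemma}

\begin{proof}
We use the div-curl lemma of Conti, Dolzmann and M\"uller \cite{cdm11}: if two sequences converge weakly in $L^2(\O)^d$, the divergences of the first and the curls of the second converge strongly in $(W^{1,\infty}_0(\O))'$, and their scalar products are equi-integrable, then these products converge weakly in $L^1(\O)$ to the product of the limits.

By the biting lemma, along a subsequence there are sets $E_n$ with $|E_n|\to0$ such that $\widetilde U_n=\one_{\O\setminus E_n}U_n$ and $\widetilde W_n=\one_{\O\setminus E_n}W_n$ have equi-integrable squares. These fields generate the same Young measure, which therefore has finite second moments. The weak limits of $\widetilde U_n$, $\widetilde W_n$ and $\widetilde U_n\cdot\widetilde W_n$ are $\av U$, $\av W$ and $\av{U\cdot W}$. Moreover, $\widetilde U_n-U_n$ and $\widetilde W_n-W_n$ tend to $0$ in $L^1(\O)$, and $L^1(\O)$ embeds compactly in $(W^{1,\infty}_0(\O))'$. So the quoted result applies to $\widetilde U_n$ and $\widetilde W_n$.
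\end{proof}

\begin{lemma}\label{lem:area}
Let $P$ be absolutely continuous on a compact interval $I$, let $X\in L^1(I)$ and let $E\subset I$ be a null set. For a.e. $\ell$, the set $\{P=\ell\}$ is finite, does not meet $E$, and consists of points where $P'$ exists and is non-zero. The absolutely continuous part of the image of $X\ud z$ under $P$ has density $\ell\mapsto\sum_{\{P=\ell\}}X/|P'|$.
\end{lemma}

\begin{proof}
The area formula reads $\int_If|P'|\ud z=\int_\RR\sum_{\{P=\ell\}}f\ud\ell$. Take $f=1$, and then take for $f$ the indicator of the union of $E$ with the set where $P'$ is zero or undefined. This proves the first assertion, and shows that the image of $\one_{\{P'=0\}}X\ud z$ is singular. The choice $f=\one_{\{P'\ne0\}}\psi(P)X/|P'|$, with $\psi$ bounded, identifies the image of the rest.
\end{proof}

\begin{lemma}\label{lem:flat}
Let $\tau$ be a finite signed measure on $[0,1]$ and $F(s)=\int_{(s,1]}(\rho-\rho(s))\ud\tau$. Let $s\in[0,1)$. If $\tau((s,1])\ne0$ and $F$ is constant on a right neighbourhood of $s$, then $\rho$ is constant on a right neighbourhood of $s$.
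\end{lemma}

\begin{proof}
For small $\delta>0$ and $s'\in[s,s+\delta]$,
\[
0=F(s)-F(s')=\big(\rho(s')-\rho(s)\big)\tau((s,1])+\int_{(s,s']}\big(\rho-\rho(s')\big)\ud\tau.
\]
Hence $M=\max_{[s,s+\delta]}|\rho-\rho(s)|$ satisfies $M|\tau((s,1])|\le2M|\tau|((s,s+\delta])$. Since $|\tau|((s,s+\delta])\to0$ as $\delta\to0$, we have $M=0$ for small $\delta$.
\end{proof}

\end{document}
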